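\documentclass[aip,cha,amsmath,amssymb,preprint]{revtex4-1}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\D}{\mathcal{D}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\sres}{\operatorname{sres}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cyc}{\sum_{\rm cyc}}
\allowdisplaybreaks

\begin{document}

\title{Supersymmetric Reciprocal Transformations: Existence and Hamiltonian Properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A general theory is developed for the $N=1$ supersymmetric reciprocal transformation of Liu, Popowicz and Tian. The conservation law and the potential which it requires are shown to follow from a Lax pair or, for a scalar equation, from one higher symmetry, under a condition on two leading coefficients. The transformation is proved to preserve the Jacobi identity and the compatibility of even and odd, local and nonlocal Hamiltonian operators, for any number of super fields. The Jacobi identity left open for the second operator of the supersymmetric Kawamoto equation is established. Furthermore, the Hamiltonian pairs of this equation and of the supersymmetric Harry Dym equation are shown to be compatible and to generate infinite local Lenard chains.
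\end{abstract}

\maketitle

\section{Introduction}

Reciprocal transformations relate equations whose leading coefficient, the separant, depends on the field to equations in which it is constant. In this way the Harry Dym (HD) equation is tied to the Korteweg-de Vries equation, and the Kawamoto equation to the Sawada-Kotera (SK) equation. Liu, Popowicz and Tian \cite{lpt} carried the method over to $N=1$ superspace. They showed that a conservation law together with an additional potential defines a superconformal change of variables. They applied it to a supersymmetric (SUSY) HD equation of Ref.~\onlinecite{bdp} and to a new SUSY Kawamoto equation, and obtained a recursion operator for each. Later work extended the construction to Hunter-Saxton equations \cite{hs}, to further equations of HD type \cite{tpl,tl} and to $N=2$ supersymmetry \cite{n2}.

In these papers the conservation law and the potential are computed for each equation separately, and Jacobi identities are checked one operator at a time. For the second operator $\Lambda(V)$ of the SUSY Kawamoto equation the Jacobi identity was left open in Ref.~\onlinecite{lpt}. That paper also does not prove that either pair of operators is compatible, or that the recursion stays local. Our purpose is to replace the separate computations by general statements and to settle these questions.

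Section \ref{s2} recalls the classical results which serve as our model. Section \ref{s3} derives the SUSY reciprocal transformation from integrability. Its action on Hamiltonian structures is found in Section \ref{s4}, where we also obtain a criterion for reduction to constant separant. Sections \ref{s5} and \ref{s6} treat the SUSY HD and Kawamoto equations. The residue calculations behind their Lenard chains are collected in the Appendix.

\section{The classical case}\label{s2}

Let $u_t=F$ be a scalar equation of order $n\ge2$ with separant $a$. If it has a symmetry of higher order, then $\rho=a^{-1/n}$ is a conserved density. When $a=a(u)$, the transformation $\partial_y=\rho^{-1}\partial_x$ makes the separant constant \cite{mss}.

For a new field $v=\varphi[u]$, variations are transformed by $B=\varphi_*-\varphi_y\partial_x^{-1}\rho_*$ and a Hamiltonian operator $P$ goes to $BPB^\dagger$. The Jacobi identity is preserved. This was shown by Liu and Zhang \cite{lz} for Jacobi structures; see also Ref.~\onlinecite{lsv}. Lorenzoni, Opanasenko and Vitolo \cite{lov} proved it for weakly nonlocal operators with weakly nonlocal transforms, and gave an integrated identity without the last restriction.

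We follow these ideas, but the results themselves do not apply in superspace. There the change of variables mixes $x$ and $\theta$, it contains two nested integrations, and the Poisson bracket may be odd. We shall also see that the literal analog of the first statement is false.

\section{SUSY reciprocal transformation: existence}\label{s3}

\subsection{Contact vector fields}

Let $u=(u^1,\dots,u^r)$ be super fields of either parity, $\D=\partial_\theta+\theta\partial$ and $\partial=\partial_x=\D^2$. The algebra $\A$ consists of real functions of finitely many $\D^ju^i$, smooth in the bosonic variables on a connected domain and polynomial in the fermionic ones. They do not depend explicitly on $x,\theta,t$, so $\ker\D=\mathbb R$. The class of $a$ modulo $\D\A$ is written $\int a$; thus $\int(\D a)b=-(-1)^{|a|}\int a\D b$.

Orders of pseudodifferential operators are counted in $\D$, and $O(j)$ stands for an operator of order at most $j$. A \emph{variation} $K$ has the parity of $u$. It defines the even derivation $\delta_K$ which commutes with $\D$ and sends $u$ to $K$. We write $a_*K=\delta_Ka$.

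For bosonic $f,g$ and real $h$ put
\[
X_f=f\partial+\tfrac12(\D f)\D,\qquad \ell^h_f=X_f+hf_x,\qquad [f,g]=\ell_f^{-1}g .
\]
Here the superscript is a weight: $\ell_f^h$ is the Lie derivative on densities of weight $h$. Weights add in the Leibniz rule. Direct expansion gives the familiar identities
\begin{gather}
[\D,X_f]=\tfrac12f_x\D,\qquad [\ell_f^h,\ell_g^h]=\ell^h_{[f,g]},\qquad
\ell_f^{1/2}a=\D\big(f\D a+\tfrac12(\D f)a\big),\label{basic}\\
\ell_f^{1}\D^3-\D^3\ell_f^{-1/2}=\tfrac12(\D^5f).\label{bol}
\end{gather}

Fix a positive bosonic $G\in\A$ and set $\DD=G^{-1}\D$, $\partial_y=\DD^2=X_{G^{-2}}$. Then
\begin{equation}\label{T}
\ell_f^hG^{2h}=hG^{2h}\DD^2(G^2f),\qquad
[\delta_K-X_f,\DD]=-G^{-1}\big(\delta_KG-\ell_f^{1/2}G\big)\DD .
\end{equation}
Proposition 1 of Ref.~\onlinecite{lpt} assumes that $G_t=\D\Xi$ and $\D W=2\Xi G$. If we put $W=G^2f$ and eliminate $\Xi$, these assumptions become the single equation
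\begin{equation}\label{adm}
G_t=\ell_f^{1/2}G,\qquad f\in\A .
\end{equation}
When \eqref{adm} holds we say that the flow $u_t=F$ \emph{admits} $G$. The new time derivative $\partial_\tau=\partial_t-X_f=\partial_t-W\partial_y-\Xi\DD$ then commutes with $\DD$.

\subsection{Existence from integrability}

An even operator is called \emph{normal} if it has the form $\DD^{2n}+O(2n-2)$ with $n\ge1$. In the original variables this means
\begin{equation}\label{normal}
a\partial^n+b\D\partial^{n-1}+O(2n-2),\qquad a=G^{-2n},\quad b=\tfrac12\D a .
\end{equation}
Comparing coefficients successively, one finds that a normal operator has a unique normal $n$th root. For odd $j>0$, the square of an odd operator $\DD^j+O(j-1)$ is normal, since the two terms of order $2j-1$ cancel.

\begin{prop}\label{p1}
Suppose that $G\notin\D\A$, as is the case whenever $G=G(u)$. The flow $u_t=F$ admits $G$ in each of the following situations.
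\begin{itemize}
\item[(i)] It has a Lax representation $L_t=[A,L]$ with coefficients in $\A$, where $A$ is even and $L$ or $L^2$ is normal.
\item[(ii)] It is scalar, $F_*$ is normal of order $2n\ge4$, and there is a symmetry $K$ with $K_*$ of order greater than $2n$.
\end{itemize}
In (ii) it is enough to assume $F_*=\DD^{2n}+O(2n-1)$ if the flow preserves an operator $P$ of odd order with invertible leading coefficient, that is, $P_t=F_*P+PF_*^\dagger$. This covers every even Hamiltonian structure with invertible leading coefficient.
\end{prop}

\noindent{\bf Proof:} If $\DD^2e=0$, then $\D e=cG$ with $c\in\mathbb R$. Hence $c=0$ and $e\in\mathbb R$. In particular a fermionic $e$ with $\DD^2e=0$ vanishes.

\emph{Step 1.} Suppose that $R=\DD^2+O(0)$ and $A$ are even operators with
\begin{equation}\label{formal}
R_t-[A,R]=O(0).
\end{equation}
Then $[A,R]=O(2)$. If $A=e\DD^j+O(j-1)$ with $j\ge3$, we have $[A,R]=-(\DD^2e)\DD^j+O(j-1)$, so $e\in\mathbb R$. For odd $j$ the coefficient $e$ is fermionic and therefore zero. For even $j$ we subtract $eR^{j/2}$ from $A$, which does not affect \eqref{formal}. After finitely many steps $A=W\DD^2+O(1)$. Since $R_t=-2G^{-1}G_t\DD^2+O(1)$, the coefficient of $\DD^2$ in \eqref{formal} gives $G_t=\frac12G\DD^2W$. By \eqref{T}, this is \eqref{adm} with $f=G^{-2}W$.

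\emph{Step 2.} For $R$ as above and $Z=R_t-[A,R]$,
\begin{equation}\label{power}
(R^k)_t-[A,R^k]=\sum_{i=0}^{k-1}R^iZR^{k-1-i},
\end{equation}
and the right side has order exactly $\operatorname{ord}Z+2k-2$ unless $Z=0$. In case (i), take for $R$ the normal root of $L$ or $L^2$. Then $Z=0$ and Step 1 applies.

\emph{Step 3.} In case (ii), linearizing $\delta_FK=\delta_KF$ gives
\[
(K_*)_t-[F_*,K_*]=\delta_KF_*=O(2n).
\]
Let $K_*=s_0\DD^j+s_1\DD^{j-1}+\cdots$ with $j>2n$, so that $[F_*,K_*]=O(j)$. The coefficient of $\DD^{j+2n-2}$ in this commutator is $n\DD^2s_0$. Hence $s_0$ is a nonzero constant and $j=2k$ with $k>n$. The coefficient of $\DD^{j+2n-3}$ is now $n\DD^2s_1$. As $n\ge2$ and $s_1$ is fermionic, $s_1=0$. Thus $K_*=s_0R^k$ with $R$ normal of order two. By \eqref{power} with $A=F_*$, we get $Z=O(2n-2k+2)=O(0)$, and Step 1 applies again.

\emph{Step 4.} Finally let $F_*=\DD^{2n}+\zeta\DD^{2n-1}+\cdots$ and $P=p\DD^j+\cdots$ with $j$ odd. Modulo $O(2n-2)$, $F_*$ is the $n$th power of the even vector field $\DD^2+\frac1n\zeta\DD$. Therefore $F_*^\dagger=(-1)^nF_*+O(2n-2)$. The terms of order $j+2n$ in $P_t=F_*P+PF_*^\dagger$ force $n$ to be odd. The terms of order $j+2n-1$ then give $2\zeta p=0$, because $\DD^j\zeta=-\zeta\DD^j+O(j-1)$. So $F_*$ is normal. \hfill$\square$

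Let $\sres$ denote the coefficient of $\D^{-1}$. If $A=c(R^k)_{\ge3}$ with $c$ constant, then Step 1 gives explicitly
\begin{equation}\label{flux}
f=-c\,\sres(R^k\D^{-3}).
\end{equation}

{\bf Remark}: Normality cannot be dropped. For a bosonic super field $U$, the equation $U_t=U^3U_{3x}$ has all the symmetries of the classical HD equation, but $b=0$. Here $(U^{-1/2})_t=-\frac12U^{3/2}U_{3x}$ has a nonzero variational derivative, so $U^{-1/2}$ is not even conserved.

\section{Transformation of Hamiltonian structures}\label{s4}

\subsection{Nonlocal operators}

We consider matrix operators built from differential ones by sums, products and inverses of operators with invertible leading coefficient. A \emph{covector} $\alpha$ is paired with a variation by $\langle\alpha,K\rangle=\int\alpha_iK^i$. The integrand is taken to be fermionic for even structures and bosonic for odd ones. Test functions of other parities are reduced to these by multiplication with odd constants, so no further signs occur.

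An operator $P$ from covectors to variations is \emph{Hamiltonian} if $\langle\alpha,P\beta\rangle=-\langle\beta,P\alpha\rangle$ and
\[
\mathcal J_P(\alpha_1,\alpha_2,\alpha_3)\equiv\cyc\langle\alpha_1,(\delta_{P\alpha_2}P)\alpha_3\rangle=0 .
\]
For a skew form $\omega$ on variations we put $d\omega(K_1,K_2,K_3)=\cyc(\delta_{K_3}\omega)(K_1,K_2)$.

These expressions are understood in the sense of De Sole and Kac \cite{dsk}, as follows. Test functions are new differential indeterminates, annihilated by every $\delta_K$. A trilinear form is a sum of terms $\int(A_1\alpha_1)(A_2\alpha_2)(A_3\alpha_3)$ with pseudodifferential $A_j$, modulo total superderivatives. Infinite sums are allowed if the total order tends to $-\infty$. An operator acting on a product of two factors is moved to the third by parts.

If we free $\alpha_3$ from operators and put $\partial\alpha_j=\lambda_j\alpha_j$ for $j=1,2$, the form is determined by finitely many series in $\lambda_1^{\pm1}$, $\lambda_2^{\pm1}$ and $(\lambda_1+\lambda_2)^{\pm1}$. Derivatives of operators are computed from the Leibniz rule and $\delta(A^{-1})=-A^{-1}(\delta A)A^{-1}$. Expansion in powers of $\lambda_1/\lambda_2$ is injective in each degree and turns this into the coefficientwise derivative. So the result does not depend on how the operator is written.

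In this calculus $\D$ is invertible on expressions which are linear or bilinear in the test functions, and any test function $\alpha$ may be replaced by $A\alpha$. Passing from $\D$ to $\DD$ changes neither the ring of operators nor their orders.

For an invertible skew $P$ and $\omega_P(K_1,K_2)=\langle P^{-1}K_1,K_2\rangle$, the rule for $\delta(P^{-1})$ gives
\begin{equation}\label{inv}
d\omega_P(P\alpha_1,P\alpha_2,P\alpha_3)=\mathcal J_P(\alpha_1,\alpha_2,\alpha_3).
\end{equation}
The usual consequences follow. Let $P$ and $Q$ be invertible and compatible, which means that every $P+\kappa Q$ is Hamiltonian, and put $\mathcal R=QP^{-1}$. Expanding $(P+\kappa Q)^{-1}$ in $\kappa$ and in $\kappa^{-1}$ shows that $P^{-1}\mathcal R^k$ defines a closed form for every $k\in\mathbb Z$. Expanding $(\mathcal R^kP+\kappa\mathcal R^lP)^{-1}$ then shows that all $\mathcal R^kP$ are Hamiltonian and pairwise compatible. Moreover $\mathcal R$ is hereditary; with our parities the classical proof \cite{ff} is unchanged.

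\subsection{The transformation law}

Let $v=\varphi[u]$ be new fields, with components in $\A$, regarded as functions of the variables in which $\DD$ is the superderivative. Their pairing is $\langle\alpha,\tilde K\rangle_G=\int G\alpha_i\tilde K^i$. For a test variation $K$ define
\begin{equation}\label{B}
f_K=2G^{-2}\DD^{-2}(G^{-1}\delta_KG),\qquad Y_K=\delta_K-X_{f_K},\qquad BK=Y_K\varphi .
\end{equation}
By \eqref{T}, $f_K$ is the unique solution of $\delta_KG=\ell^{1/2}_{f_K}G$. The adjoint of $B$ is defined by $\langle B^\dagger\alpha,K\rangle=\langle\alpha,BK\rangle_G$. For the SUSY HD equation, $B$ is the Fr\'echet derivative computed in Appendix B of Ref.~\onlinecite{lpt}.

\begin{lem}\label{l1}
For test variations $K$ and $M$,
\[
[Y_K,\DD]=0,\qquad \delta_K\int Ga=\int G\,Y_Ka,\qquad Y_K(BM)=Y_M(BK).
\]
\end{lem}

\noindent{\bf Proof:} The first identity follows from \eqref{T}, and the second from $\int\ell^{1/2}_f(Ga)=0$. Next, $[Y_K,Y_M]=X_g$ with $g=\delta_Mf_K-\delta_Kf_M+[f_K,f_M]$. We have
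\[
\delta_K\delta_MG=\ell^{1/2}_{\delta_Kf_M}G+\ell^{1/2}_{f_M}\ell^{1/2}_{f_K}G .
\]
The left side is symmetric in $K,M$, so $\ell_g^{1/2}G=0$, that is, $\DD^2(G^2g)=0$. As $g$ is bilinear in the test functions, $g=0$. \hfill$\square$

Since $Y_K$ commutes with $\DD$ and sends $v$ to $BK$, it differentiates any operator built from $v$ and $\DD$ in the direction $BK$. We denote this derivative by $\tilde\delta_{BK}$.

\begin{prop}\label{p2}
Let $G$ and $\varphi$ be arbitrary, and let the structures be even or odd.
\begin{itemize}
\item[(i)] If skew operators $P$ in $u$ and $\tilde P$ in $v$ satisfy $\tilde P|_{v=\varphi}=BPB^\dagger$, then
\[
\mathcal J_{\tilde P}(\alpha_1,\alpha_2,\alpha_3)=\mathcal J_P(B^\dagger\alpha_1,B^\dagger\alpha_2,B^\dagger\alpha_3).
\]
\item[(ii)] If $\tilde\omega$ is a skew form in $v$ and $\omega(K_1,K_2)=\tilde\omega(BK_1,BK_2)$, then
\[
d\omega(K_1,K_2,K_3)=d\tilde\omega(BK_1,BK_2,BK_3).
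\]
\end{itemize}
In particular, for $\varphi=u$ and $G=G(u)$ the map $P\mapsto BPB^\dagger$ is a bijection on Hamiltonian operators and on compatible pairs.
\end{prop}

\noindent{\bf Proof:} (i) Put $\beta_j=B^\dagger\alpha_j$, $K_j=P\beta_j$ and $\tilde K_j=BK_j=\tilde P\alpha_j$. Differentiating $\langle\beta_j,M\rangle=\langle\alpha_j,BM\rangle_G$ along $K$, we find
\[
\Gamma_j(K,M)\equiv\langle\delta_K\beta_j,M\rangle-\langle Y_K\alpha_j,BM\rangle_G=\langle\alpha_j,Y_K(BM)\rangle_G .
\]
By Lemma \ref{l1} the trilinear form $\Gamma_j$ is symmetric in $K$ and $M$. Now differentiate $\langle\alpha_1,\tilde P\alpha_3\rangle_G=\langle\beta_1,P\beta_3\rangle$ along $K$, use skew-symmetry, and set $K=K_2$. The result is
\[
\langle\alpha_1,(\tilde\delta_{\tilde K_2}\tilde P)\alpha_3\rangle_G-\langle\beta_1,(\delta_{K_2}P)\beta_3\rangle
=\Gamma_1(K_2,K_3)-\Gamma_3(K_2,K_1).
\]
The cyclic sum of the right side is $\cyc[\Gamma_1(K_2,K_3)-\Gamma_1(K_3,K_2)]=0$.

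(ii) By Lemma \ref{l1},
\[
(\delta_{K_3}\omega)(K_1,K_2)=(\tilde\delta_{BK_3}\tilde\omega)(BK_1,BK_2)
+\tilde\omega(Y_{K_3}BK_1,BK_2)-\tilde\omega(Y_{K_3}BK_2,BK_1),
\]
and the last two terms cancel in the cyclic sum.

If $\varphi=u$ and $G=G(u)$, the two sets of jet variables generate the same algebra and $B=1+O(-1)$ is invertible. The map $P\mapsto BPB^\dagger$ is linear, so it takes pencils to pencils. \hfill$\square$

\subsection{Constant separant}

\begin{prop}\label{p3}
Let $u$ be a single bosonic field and $F_*=a(u)\partial^n+b\D\partial^{n-1}+O(2n-2)$, with $a>0$ and $n\ge2$. Suppose that $u_t=F$ has a symmetry of higher order. Then a reciprocal transformation with $G=G(u)$ brings it to the form
\[
u_\tau=\partial_y^nu+\tilde F_0(u,\DD u,\dots,\DD^{2n-2}u)
\]
if and only if $b=\frac12\D a$. This condition holds whenever the equation has an even Hamiltonian operator with invertible leading coefficient.
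\end{prop}

\noindent{\bf Proof:} Let the flow admit $G(u)$, and let $\tilde F=(\delta_F-X_f)u$ be the transformed right side. For a test variation $K$, the commutator $[Y_K,\delta_F-X_f]$ has the form $\delta_{F_*K}-X_g$ and commutes with $\DD$. Hence it equals $Y_{F_*K}$. Applying this to $u$ gives
\[
\tilde F_*B=BF_*+B_t-X_fB .
\]
Since $B=1+O(-1)$, it follows that $\tilde F_*-F_*=O(2n-2)$. The required form means that $\tilde F_*$ is normal, which is thus equivalent to normality of $F_*$. Necessity follows from \eqref{normal}. Sufficiency and the last assertion follow from Proposition \ref{p1} with $G=a^{-1/(2n)}$. \hfill$\square$

\section{Bi-Hamiltonian structure of the SUSY HD equation}\label{s5}

The equation
\[
U_t=\tfrac14U^3U_{3x}-\tfrac38U^2(\D U_{2x})(\D U)
\]
has the Lax form $L_t=[(L^{3/2})_{\ge3},L]$ with $L=U\D U\D^3$. \cite{bdp,lpt} This operator is normal for $G=U^{-1/2}$, so Proposition \ref{p1} recovers the known reciprocal transformation.

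Put $m=U^{-1}$ and $Sf=\ell_f^1m$, and define $S^\dagger$ by $\int\alpha Sf=\int(S^\dagger\alpha)f$. For fermionic $\alpha$,
\[
Sf=(fm)_x+\tfrac12(\D f)(\D m),\qquad
S^\dagger\alpha=-m\alpha_x-\tfrac12m_x\alpha+\tfrac12(\D m)(\D\alpha).
\]
By \eqref{T}, the two operators of Ref.~\onlinecite{lpt} become, in the variable $m$,
\[
P=\D^3,\qquad Q=-S\D^{-5}S^\dagger .
\]
The operator $Q$ is Hamiltonian by Proposition 2 of Ref.~\onlinecite{lpt}; a second proof is given in Ref.~\onlinecite{hs}. For $s\in\mathbb Z+\frac12$ define the local expressions
\[
H_s=\int\sres L^s,\qquad f_s=\sres(L^s\D^{-3}),\qquad \gamma_s=-m^{-1}\sres L^s .
\]

\begin{prop}\label{p4}
The operators $P$ and $Q$ are compatible, and so $PQ^{-1}$ is hereditary. Moreover $\delta H_s/\delta m=2s\gamma_s$ and
\begin{equation}\label{lenhd}
\D^5f_s=-4S^\dagger\gamma_s,\qquad \D^3\gamma_s=Sf_{s+1},
\end{equation}
that is, $P\gamma_s=4Q\gamma_{s+1}$. The $H_s$ are in involution. The flows $m_t=-P\gamma_s$, $s\ge\frac12$, are local, commute, and have orders $3,5,7,\dots$ in $\partial$. The first is the SUSY HD equation.
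\end{prop}

\noindent{\bf Proof:} We prove compatibility here and the rest in the Appendix. Write $Q\alpha_j=S\xi_j$ with $\D^5\xi_j=-S^\dagger\alpha_j$. Then
\[
\langle\alpha_1,(\delta_KQ)\alpha_3\rangle=\int\big(\alpha_1\ell^1_{\xi_3}K-\alpha_3\ell^1_{\xi_1}K\big).
\]
Since $P$ is constant, the part of $\mathcal J_{P+\kappa Q}$ linear in $\kappa$ is
\[
\cyc\int\big(\alpha_1\ell^1_{\xi_3}\D^3\alpha_2-\alpha_2\ell^1_{\xi_3}\D^3\alpha_1\big)
=\cyc\int\alpha_1\big(\ell^1_{\xi_3}\D^3-\D^3\ell^{-1/2}_{\xi_3}\big)\alpha_2 .
\]
By \eqref{bol} this equals
\[
\tfrac12\cyc\int\alpha_1(\D^5\xi_3)\alpha_2=\tfrac12\cyc\int\alpha_3S(\alpha_1\alpha_2).
\]
Let $\Upsilon=\alpha_1\alpha_2\alpha_3$. We have $\cyc\alpha_{3x}\alpha_1\alpha_2=\Upsilon_x$ and $\cyc\alpha_3\D(\alpha_1\alpha_2)=-2\D\Upsilon$. The last sum is therefore $-\frac12\int\D(m\D\Upsilon)=0$. \hfill$\square$

\section{Odd bi-Hamiltonian structure of the SUSY Kawamoto equation}\label{s6}

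The SUSY Kawamoto equation $V_t=V^5V_{5x}+\cdots$ of Ref.~\onlinecite{lpt} is the Lax equation
\[
L_t=-9[(L^{5/3})_{\ge3},L],\qquad L=(V^{3/2}\D^3)^2 .
\]
By Proposition \ref{p1} it admits $G=V^{-1/2}$. The two operators proposed for it are
\begin{align*}
\Pi(V)&=V^{3/2}\D V^{1/2}\D V^{3/2},\\
\Lambda(V)&=V^{5/2}\D^5V\D^{-1}V^{1/2}\D^3V^{3/2}\D^3V^{1/2}\D^{-1}V\D^5V^{5/2}.
\end{align*}
The first is Hamiltonian by Proposition 3 of Ref.~\onlinecite{lpt}. Put $w=V^{-3/2}$, $\eta=\D w$ and
\[
E=w^{1/3}\D w^{2/3}=w\D+\tfrac23\eta,\qquad \bar E=w^{2/3}\D w^{1/3}=w\D+\tfrac13\eta .
\]
In the variable $w$ the operators become $\frac32\hat\Pi$ and $\frac94\hat\Lambda$, where
\[
\hat\Pi f=\ell_f^{3/2}w,\qquad \hat\Lambda=\D^5E^{-1}\D^3w^{-1}\D^3\bar E^{-1}\D^5 .
\]

\subsection{Jacobi identity and compatibility}

\begin{prop}\label{p5}
The operator $\Lambda(V)$ is Hamiltonian and compatible with $\Pi(V)$. Consequently the recursion operator $\mathcal R=\Lambda\Pi^{-1}$ is hereditary, and the operators $\mathcal R^k\Pi$, $k\in\mathbb Z$, are pairwise compatible odd Hamiltonian operators.
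\end{prop}

\noindent{\bf Proof:} \emph{Step 1: the Jacobi identity.} By \eqref{inv} we must show that $\omega=\omega_{\hat\Lambda}$ is closed. For test variations $K_j$ define fermionic $\alpha_j,\psi_j$ and bosonic $e_j,\chi_j$ by
\[
K_j=\D^5\alpha_j,\qquad e_j=E\alpha_j=\D^3\psi_j,\qquad \D^3\chi_j=w\psi_j .
\]
The $\alpha_j$ do not depend on $w$. Integration by parts gives
\[
\omega(K_1,K_2)=\int(\D^{-5}\bar E\chi_1)\D^5\alpha_2=\int\chi_1e_2=\int w\psi_1\psi_2 ,
\]
which is skew. Let $E[K]=K\D+\frac23(\D K)$. Then $\D^3\delta_K\psi_j=E[K]\alpha_j$, and therefore
\begin{equation}\label{dom}
d\omega=\cyc\int\Big(K_3\psi_1\psi_2-\chi_3\big(E[K_1]\alpha_2-E[K_2]\alpha_1\big)\Big).
\end{equation}

Put $a_j=\D\alpha_j$ and
\[
\mu=a_1\alpha_2-a_2\alpha_1=\D(\alpha_1\alpha_2),\qquad
\nu=a_1\alpha_{2x}-a_2\alpha_{1x},\qquad c=\tfrac23\mu_x-\nu .
\]
Expanding, we find
\begin{align*}
E[K_1]\alpha_2-E[K_2]\alpha_1&=a_{1xx}a_2-a_1a_{2xx}+\tfrac23(\alpha_{1xxx}\alpha_2+\alpha_1\alpha_{2xxx})\\
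&=\partial\big(a_{1x}a_2-a_1a_{2x}+\tfrac23(\alpha_{1xx}\alpha_2-\alpha_{1x}\alpha_{2x}+\alpha_1\alpha_{2xx})\big)=\D^3c .
\end{align*}
So the second term of \eqref{dom} contributes $-\int\chi_3\D^3c=\int wc\,\psi_3$.

For the first term we use
\[
\D^5(\psi_1\psi_2)=\big(e_{1x}\psi_2+2e_1\psi_{2x}-(\D e_1)(\D\psi_2)\big)-(1\leftrightarrow2).
\]
With $C(\alpha,e)=(\D\alpha)(\D e)-2(\alpha e)_x$, integration by parts gives
\[
\int K_3\psi_1\psi_2=\int\alpha_3\D^5(\psi_1\psi_2)=\int\big(C(\alpha_3,e_1)\psi_2-C(\alpha_3,e_2)\psi_1\big).
\]
Thus
\[
d\omega=\cyc\int\big(wc+C(\alpha_1,e_2)-C(\alpha_2,e_1)\big)\psi_3 .
\]
From $e_j=wa_j+\frac23\eta\alpha_j$ and $\D e_j=\frac13\eta a_j+w\alpha_{jx}+\frac23w_x\alpha_j$ we obtain
\[
a_1\D e_2-a_2\D e_1=w\nu+\tfrac23w_x\mu,\qquad
\alpha_1e_2-\alpha_2e_1=-w\mu-\tfrac43\eta\alpha_1\alpha_2 .
\]
The coefficient of $\psi_3$ is therefore $\frac83(w\mu+\eta\alpha_1\alpha_2)_x=\frac83\D^3(w\alpha_1\alpha_2)$. One more integration by parts removes all nonlocal quantities:
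\[
d\omega=\tfrac83\cyc\int w\alpha_1\alpha_2e_3=\tfrac83\int\D(w^2\alpha_1\alpha_2\alpha_3)=0 .
\]

\emph{Step 2: compatibility.} Both operators are now known to be Hamiltonian. By \eqref{inv}, applied to $\hat\Pi+\kappa\hat\Lambda$ to first order in $\kappa$, it remains to show that
\[
\omega'(K_1,K_2)=\langle\hat\Pi^{-1}\hat\Lambda\hat\Pi^{-1}K_1,K_2\rangle=\int\xi_1\hat\Lambda\xi_2,\qquad K_j=\hat\Pi\xi_j ,
\]
is closed. We do this by a reciprocal transformation. Take $G=w^{1/3}$ and $q=G^{-1}$, so that $f_{K_j}=\xi_j$ in \eqref{B}. As the new field take $\Phi=q^2(\D^3q)$. Expanding $\DD^3=(q\D)^3$ shows that
\[
M\equiv q^2\D^3q=\DD^3+\Phi
\]
as operators. Since $\delta_{K_j}q=\ell^{-1/2}_{\xi_j}q$, formula \eqref{bol} gives $BK_j=-\frac12q^3\D^5\xi_j$.

Write $BK_j=\DD p_j$. Then $\D^5\xi_j=-2\bar E(qp_j)$ and $\hat\Lambda\xi_j=-2\D^5(q^2\DD^{-1}M^2p_j)$. Hence
\[
\omega'(K_1,K_2)=4\,\tilde\omega(BK_1,BK_2),\qquad \tilde\omega(\DD p_1,\DD p_2)=\int Gp_1M^2p_2 .
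\]
Up to sign, $\tilde\omega$ is the symplectic form found by Popowicz \cite{pop} for the SUSY SK equation \cite{sk}. Its closedness takes only a few lines. The operator $M^2$ is affine in $\Phi$, and its variation along $\DD p_3$ contributes $\int G(\DD p_3)(p_1\DD^3p_2-p_2\DD^3p_1)$. Therefore
\[
d\tilde\omega=-\cyc\int Gp_1\big((\DD p_2)(\DD p_3)\big)_y=\int G\,\DD\big((\DD p_1)(\DD p_2)(\DD p_3)\big)=0 .
\]
Proposition \ref{p2}(ii) now gives $d\omega'=0$. \hfill$\square$

\subsection{Lenard chains}

Let $N=w^{-1/3}\D+O(0)$ be the odd cube root of $w^{-1}\D^3$. It exists and is unique, because each new coefficient enters $N^3$ with the factor $1$ or $3$. For $k\in\mathbb Z$ set
\[
Z_k=N^kw^{-1},\qquad f_k=\sres Z_k,\qquad g_k=\sres(\D Z_k),\qquad H_k=\int\sres N^k .
\]

\begin{prop}\label{p6}
For $k\equiv3\pmod4$ we have $\delta H_k/\delta w=-\frac k3f_k$ and
\begin{equation}\label{lenk}
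\begin{aligned}
\D^5f_k&=6\bar Eg_{k+3},& \D^3g_{k+3}&=-wg_{k+6},\\
\D^3g_{k+6}&=\tfrac32Ef_{k+9},& \D^5f_{k+9}&=2\hat\Pi f_{k+12}.
\end{aligned}
\end{equation}
Thus $\hat\Lambda f_k=-18\hat\Pi f_{k+12}$, with all intermediate quantities local. These $H_k$ are in involution. For $k\ge7$ not divisible by $3$, the flows $w_t=\hat\Pi f_k$ commute and have orders $(k+3)/2=5,7,11,13,\dots$ in $\partial$. The SUSY Kawamoto equation is $w_t=9\hat\Pi f_7$.
\end{prop}

The proof is given in the Appendix.

{\bf Remark}: Section VI of the arXiv version of Ref.~\onlinecite{lpt} writes the fifth order equation as $V_t=\Lambda\,\delta H/\delta V$ with $H$ proportional to $\int V^{-1/2}=H_{-1}$. This needs a correction, since by \eqref{lenk} that Hamiltonian gives the seventh order flow $\hat\Pi f_{11}$. The fifth order flow arises for $k=-5$, where $f_{-5}=0$ and $g_{-2}=V^{1/2}$ lies in the kernel of $\bar E$. Its two Hamiltonian forms use $H_7$ with $\Pi$, and $H_{19}$ with the compatible operator $\Pi\Lambda^{-1}\Pi$, up to constant factors.

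\section{Conclusion}

Under the condition $b=\frac12\D a$, the hypotheses of the SUSY reciprocal transformation follow from integrability. The transformation carries even and odd Hamiltonian pencils to Hamiltonian pencils. The SUSY HD and Kawamoto equations have compatible Hamiltonian pairs, hereditary recursion operators and infinite local Lenard chains.

Our treatment is algebraic and is restricted to $N=1$, and Proposition \ref{p1}(ii) concerns scalar equations only. Proposition \ref{p3} may help to extend the classification of Tian and Wang \cite{tw}, which assumes a constant separant, to equations of HD type. We have not carried this out.

\appendix
\section{Proof of the Lenard relations}

We use the residue method of Gelfand and Dickey in the super calculus of Manin and Radul \cite{mr}. The adjoint is fixed by $a^*=a$, $\D^*=-\D$ and $(YZ)^*=(-1)^{|Y||Z|}Z^*Y^*$. The trace $\tr=\int\sres$ is graded cyclic. Moreover $\sres Z^*=\sres Z$, $\sres(Za)=a\sres Z$ for bosonic $a$, and $\D\sres Z=\sres(\D Z-\varepsilon Z\D)$, where $\varepsilon=(-1)^{|Z|}$.

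The functions $r_{ij}=\sres(\D^iZ\D^j)$ therefore satisfy
\[
\D r_{ij}=r_{i+1,j}-(-1)^{i+j}\varepsilon r_{i,j+1},\qquad \partial r_{ij}=r_{i+2,j}-r_{i,j+2}.
\]
If $Z^*=\sigma Z$, then also $r_{ij}=\sigma\varepsilon^n(-1)^{n(n+1)/2}r_{ji}$ with $n=i+j$. For $\sigma=1$ and $f=r_{00}$ these rules give
\begin{equation}\label{a1}
\begin{gathered}
r_{10}=\tfrac12\D f,\quad r_{01}=-\tfrac\varepsilon2\D f,\quad r_{11}=0,\quad r_{20}=-r_{02}=\tfrac12f_x,\\
\D^5f=2(r_{50}-2r_{32}-\varepsilon r_{41}).
\end{gathered}
\end{equation}
For $\sigma=-1$ and $g=r_{10}$ they give
\begin{equation}\label{a2}
\begin{gathered}
r_{00}=0,\quad r_{01}=\varepsilon g,\quad r_{02}=r_{20},\quad \D g=r_{20}+\varepsilon r_{11},\\
\D(r_{11}+2\varepsilon r_{20})=2\varepsilon r_{30},\qquad \D^3g=r_{40}+2\varepsilon r_{31}.
\end{gathered}
\end{equation}
Finally, if $\D^3Z=wZ'$ with $w$ bosonic, and primes refer to $Z'$, then
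\begin{equation}\label{a3}
r_{3j}=wr'_{0j},\qquad r_{4j}=(\D w)r'_{0j}+wr'_{1j},\qquad r_{50}=w_xr'_{00}+wr'_{20}.
\end{equation}

\subsection{The Kawamoto case}

Uniqueness of the cube root gives $N^*=-wNw^{-1}$. Hence $Z_k$ has $\varepsilon=(-1)^k$ and $\sigma=(-1)^{k(k+1)/2}$. Also $\D^3Z_k=wZ_{k+3}$. We apply \eqref{a1}--\eqref{a3} with $Z=Z_k$ and $Z'=Z_{k+3}$ in the four residue classes modulo $4$.

For $k\equiv3$ we get $\D^5f=2[w(r'_{11}-r'_{20})+\eta g']$. Now $\D(r'_{11}+2r'_{20})=2wf_{k+6}=0$, and $r'_{11}+2r'_{20}$ is fermionic, so it vanishes. Then $r'_{11}-r'_{20}=3\D g'$ and $\D^5f=6\bar Eg'$. The other three classes give
\begin{align*}
k\equiv2:\quad&\D^3g=wg'-2wg'=-wg',\\
k\equiv1:\quad&\D^3g=\eta f'+\tfrac12w\D f'+w\D f'=\tfrac32Ef',\\
k\equiv0:\quad&\D^5f=2\big[w_xf'+\tfrac32wf'_x-\tfrac12\eta\D f'\big]=2\hat\Pi f'.
\end{align*}
This proves \eqref{lenk}.

For odd $k$, cyclicity gives $\delta H_k=\frac k3\tr(\delta(N^3)N^{k-3})=-\frac k3\int f_k\,\delta w$. Since $L^{5/3}\D^{-3}=Z_7$, formula \eqref{flux} turns the Lax equation into $w_t=9\hat\Pi f_7$.

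For $k,l\equiv3$, integrating by parts with \eqref{lenk} yields
\[
\int f_k\hat\Pi f_{l+12}=3\int g_{k+3}Ef_{l+9}=-2\int wg_{k+6}g_{l+6},
\]
which is skew in $k$ and $l$. Hence $\int f_k\hat\Pi f_{l+12}=\int f_{k+12}\hat\Pi f_l$. As $f_l=0$ for $l\le-5$, iteration shows that all these brackets vanish. The flows commute because $\hat\Pi$ is Hamiltonian.

It remains to find the orders. By homogeneity, $\hat\Pi f_k$ contains $k+3$ superderivatives in each term. Linearize at $w=1$. For $k\ge-1$, \eqref{lenk} becomes $\partial^7f_k=-27\partial f_{k+12}$. The linear parts of $f_{-1}=V$ and of $f_7$ are nonzero, so the same holds along both chains. This proves Proposition \ref{p6}.

\subsection{The HD case}

Here $L=m^{-1}\D m^{-1}\D^3$ and $L^*=\D^3L\D^{-3}$. Comparing the leading terms of the even square roots gives $(L^s)^*=-\D^3L^s\D^{-3}$ for $s\in\mathbb Z+\frac12$. Thus $Z_s=L^s\D^{-3}$ has $\varepsilon=-1$ and $\sigma=1$.

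The even operator $Z'=m^{-1}\D^3Z_s=\D^{-1}mZ_{s+1}$ has $r'_{00}=\gamma_s$. Write $\gamma=\gamma_s$ and $\phi=f_{s+1}$. From $\D Z'=mZ_{s+1}$ and \eqref{a1},
\begin{gather*}
r'_{10}=m\phi,\quad r'_{11}=\tfrac12m\D\phi,\quad r'_{20}=\phi\D m+\tfrac12m\D\phi,\quad r'_{21}=\tfrac12(\D m)(\D\phi),\\
r'_{01}=m\phi-\D\gamma,\qquad r'_{02}=r'_{20}-\gamma_x .
\end{gather*}
Furthermore $r'_{03}=m\sres(\D^{-1}mZ_{s+2}m\D^{-1})=0$, because the operator in parentheses is skew-adjoint. Using \eqref{a1} and \eqref{a3} with $m$ in place of $w$, we obtain
\begin{align*}
\D^5f_s&=2\big[m_x\gamma+2m\gamma_x-(\D m)(\D\gamma)\big]=-4S^\dagger\gamma,\\
\D^3\gamma&=\partial(r'_{10}-r'_{01})=(m\phi)_x-r'_{21}+r'_{03}=S\phi .
\end{align*}
This is \eqref{lenhd}.

Each of the two factors $m^{-1}$ in $L$ contributes $s\int\gamma_s\,\delta m$ to $\delta H_s=s\tr(\delta L\,L^{s-1})$, which gives the gradient. By \eqref{flux}, the Lax equation is $m_t=-Sf_{3/2}=-P\gamma_{1/2}$.

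Next,
\[
\int\gamma_sP\gamma_{s'-1}=-\tfrac14\int(\D^5f_s)f_{s'}
\]
is skew in $s$ and $s'$. Hence $\int\gamma_sP\gamma_{s'}=\int\gamma_{s-1}P\gamma_{s'+1}$. Since $\gamma_s=0$ for $s<0$, all brackets vanish and the flows commute. Linearized at $m=1$, \eqref{lenhd} gives $\partial^2\gamma_{s+1}=\frac14\partial^4\gamma_s$ for $s\ge\frac12$. So the order increases by two at each step. This completes the proof of Proposition \ref{p4}.

\begin{thebibliography}{99}
\bibitem{lpt} Q. P. Liu, Z. Popowicz and K. Tian, J. Math. Phys. {\bf 51}, 093511 (2010); arXiv:1002.1769.
\bibitem{bdp} J. C. Brunelli, A. Das and Z. Popowicz, J. Math. Phys. {\bf 44}, 4756 (2003).
\bibitem{hs} Q. P. Liu, Z. Popowicz and K. Tian, \emph{The even and odd supersymmetric Hunter-Saxton and Liouville equations}, arXiv:1005.3109.
\bibitem{tpl} K. Tian, Z. Popowicz and Q. P. Liu, \emph{A non-standard Lax formulation of the Harry Dym hierarchy and its supersymmetric extension}, arXiv:1110.2023.
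\bibitem{tl} K. Tian and Q. P. Liu, Phys. Lett. A {\bf 376}, 2334 (2012).
\bibitem{n2} K. Tian and Q. P. Liu, \emph{The transformations between $N=2$ supersymmetric KdV and HD equations}, arXiv:1108.2110.
\bibitem{mss} A. V. Mikhailov, A. B. Shabat and V. V. Sokolov, in \emph{What is Integrability?}, edited by V. E. Zakharov (Springer, Berlin, 1991), p.~115.
\bibitem{lz} S.-Q. Liu and Y. Zhang, Adv. Math. {\bf 227}, 73 (2011); arXiv:0910.2085.
\bibitem{lsv} P. Lorenzoni, S. Shadrin and R. Vitolo, \emph{Miura-reciprocal transformations and localizable Poisson pencils}, arXiv:2301.04475.
\bibitem{lov} P. Lorenzoni, S. Opanasenko and R. Vitolo, \emph{Hamiltonian operators of the first and higher orders: compatibility and reciprocal invariance}, arXiv:2612.29030, Theorem 3.3 and Remark 3.5.
\bibitem{dsk} A. De Sole and V. G. Kac, Jpn. J. Math. {\bf 8}, 233 (2013); arXiv:1302.0148.
\bibitem{ff} B. Fuchssteiner and A. S. Fokas, Physica D {\bf 4}, 47 (1981).
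\bibitem{pop} Z. Popowicz, Phys. Lett. A {\bf 373}, 3315 (2009); arXiv:0902.2861.
\bibitem{sk} K. Tian and Q. P. Liu, Phys. Lett. A {\bf 373}, 1807 (2009); arXiv:0802.4011.
\bibitem{tw} K. Tian and J. P. Wang, \emph{Symbolic representation and classification of $N=1$ supersymmetric evolutionary equations}, arXiv:1607.03947.
\bibitem{mr} Yu. I. Manin and A. O. Radul, Commun. Math. Phys. {\bf 98}, 65 (1985).
\end{thebibliography}

\end{document}
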